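\documentclass[leqno,oneside,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{de}{\sc Definition}
\newtheorem{theo}[de]{\sc Theorem}
\newtheorem{lem}[de]{\sc Lemma}
\newtheorem{cor}[de]{\sc Corollary}
\newtheorem{prop}[de]{\sc Proposition}
\newenvironment{enumeratei}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}
\allowdisplaybreaks

\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cond}{\rightarrowtail}
\newcommand{\pres}{\Rrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Yes}{\mathrm{Y}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\tri}[1]{\mathfrak{I}^{#1}}
\newcommand{\lbox}{\mathcal{L}_\Box}
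\newcommand{\lcond}{\mathcal{L}_{\cond}}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\KDI}{\mathsf{KDI}}
\newcommand{\KDIr}{\mathsf{KDI^r}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\IND}{\mathsf{IND}}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title[Modal logics of stable truth]{The Modal Logics of Stable Truth\\ and the Logic of Field's Conditional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Solovay-style completeness theorems for the revision theory of truth and for Field's theory of truth. In every Herzberger sequence, the modal schemata all of whose instances are stably true are the theorems of $\mathsf{KD}$ extended by the single axiom $\Box(\Box p\ra p)\ra\Box p\vee\Box\neg p$. Adding $\Box p\ra p$, without necessitation, gives the logic of the model in which the truth predicate denotes the stable truths. For Field's theory we give finitely many schemata that derive exactly the valid propositional inferences. All three logics are decidable, and the two modal ones are Kripke incomplete. We also determine the logics of the limit rules of Gupta and Belnap, and show that the quantified modal logic of stable truth is not arithmetical.
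\end{abstract}
\maketitle

\section{Introduction}

L\"ob's theorem \cite{lob55} showed that a predicate of sentences can obey a law which nobody had in mind when the predicate was defined. Solovay \cite{sol76} proved that, for provability, no further propositional law remains to be found. By his first theorem, the modal schemata whose instances are all provable in Peano arithmetic are the theorems of $\mathsf{GL}$. By his second, those whose instances are all true are obtained by adding $\Box p\ra p$ to $\mathsf{GL}$ and closing under modus ponens.

The same question can be put to any account of self-applicable truth. A realization $\star$ sends propositional variables to sentences of the language of truth. The truth-interpretation $\tri\star$ extends it by commuting with the connectives and reading $\Box$ as the truth predicate. Given a set $S$ of sentences, one looks for a logic $L$ such that
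\[
L\vdash\vphi\quad\Leftrightarrow\quad \tri\star(\vphi)\in S\text{ for every realization }\star.
\]
Czarnecki and Zdanowski \cite{cz19} and Standefer \cite{sta15} found the answer, $\mathsf{KDD_c}$, for notions governed by the successor step of revision, such as nearly stable truth. Nicolai and Stern \cite{ns21} found it for Kripke's fixed points \cite{kri75} under the Kleene schemes, and for their axiomatizations.

Two of the main accounts of truth are not covered by these results, and both depend on what happens at limit stages. One is \emph{stable truth}, the basic notion of the revision theory \cite{her82,gup82,gb93}. The other is Field's theory \cite{fie03,fie08}, which adds to Kripke's construction a conditional $\cond$ evaluated by transfinite revision. This paper answers the question for both.

Let $\KDI$ be the normal modal logic $\mathsf{KD}$ extended by the L\"ob-like axiom
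\[
\tag{$\IND$}\Box(\Box\vphi\ra\vphi)\ra\Box\vphi\vee\Box\neg\vphi .
\]
Theorem \ref{thm:herz} gives analogues of both of Solovay's theorems. In any Herzberger sequence, $\KDI$ is the logic of the set of stable truths. The logic of the classical model in which the truth predicate denotes that set is obtained by adding $\Box\vphi\ra\vphi$ and closing under modus ponens. Theorem \ref{thm:field} shows that an explicit calculus $\FC$, with finitely many schemata, derives exactly the propositional inferences valid in Field's theory. All three logics are decidable.

Sound modal principles for stable truth were collected by Turner \cite{tur90} and Cantini \cite{can96}; see also \cite{hllw12} and, for the attitudes, Asher and Kamp \cite{ak89}. The axiom $\IND$ is not new either. It is on Bj{\o}rdal's list \cite{bjo26}, which extends Cantini's. Likewise, Field \cite[Ch.~17]{fie08} lists many valid laws of his conditional. What is new here is completeness, which to our knowledge had not been proved in either case. The full theories are far from axiomatizable: Welch \cite{wel08} showed that Field's truths and Herzberger's stable truths form recursively isomorphic sets of very high complexity.\footnote{See McGee \cite{mcg10} for a discussion of what this means for Field's logic.}

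There are three difficulties. First, Solovay's method starts from a Kripke countermodel, and here there may be none, since $\KDI$ is Kripke incomplete. We use transfinite words instead, of the kind accepted by B\"uchi's automata on ordinals \cite{buc65}, and show that $\IND$ is exactly what is needed to extract such a word from the canonical model. Second, the revision sequence is given in advance. Sentences must act out the countermodel over and over, whatever the initial hypothesis, and must take prescribed values at arbitrarily high limits. Third, Field's language lacks Boolean negation, so a direct transcription of $\IND$ yields infinitely many schemata. We derive them all from finitely many.

\subsection{Plan of the paper}
\S\ref{sec:modal} introduces the modal logics and constructs their countermodels. \S\ref{sec:fc} does the same for $\FC$. \S\ref{sec:truth} recalls the two constructions of truth and builds sentences with prescribed revision patterns. The main theorems are proved in \S\ref{sec:main}, which also treats other limit rules and quantifiers.

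\section{Modalized stability principles}\label{sec:modal}

The language $\lbox$ is built from variables $p_0,p_1,\dots$ by means of $\top,\neg,\wedge,\vee,\Box$. The symbols $\ra,\lra,\Diamond$ are the usual abbreviations, and $d(\vphi)$ is the modal depth of $\vphi$.

\subsection{Axioms and rules}

\begin{de}
The axioms of $\KDI$ are the classical tautologies, the instances of $\IND$, and the instances of
\[
(\mathsf K)\ \ \Box(\vphi\ra\psi)\ra(\Box\vphi\ra\Box\psi),\qquad
(\mathsf D)\ \ \neg(\Box\vphi\wedge\Box\neg\vphi).
\]
Its rules are modus ponens and necessitation. The axioms of $\KDIr$ are the theorems of $\KDI$ and all formulas $\Box\vphi\ra\vphi$. Its only rule is modus ponens.
\end{de}

\begin{lem}\label{lem:four}
$\KDI\vdash\Box\psi\vee\Box\neg\psi\vee(\Box\vphi\ra\Box\Box\vphi)$.
\end{lem}
\begin{proof}
Let $\chi$ be $\vphi\wedge\Box\vphi$ and let $\chi'$ be $\vphi\wedge\psi$. Already $\mathsf K$ proves
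\[
\Box\vphi\ra\Box(\Box\chi\ra\chi),\qquad \Box\neg\Box\vphi\ra\Box(\Box\chi'\ra\chi').
\]
Assume $\Box\vphi$. By $\IND$ we have $\Box\chi$ or $\Box\neg\chi$. The first gives $\Box\Box\vphi$. The second gives $\Box\neg\Box\vphi$, hence $\Box\chi'\vee\Box\neg\chi'$ by $\IND$, and hence $\Box\psi\vee\Box\neg\psi$.
\end{proof}

\subsection{Semantics}

A condition holds \emph{eventually below} an ordinal $\alpha>0$ if it holds throughout some interval $[\beta,\alpha)$ with $\beta<\alpha$. It holds \emph{cofinally below} $\alpha$ if its negation does not hold eventually. For $\alpha=\gamma+1$, both phrases mean that it holds at $\gamma$.

\begin{de}
A \emph{valuation} for $\lbox$ is a map from formulas to $\{0,1\}$ that obeys the truth tables for $\top,\neg,\wedge,\vee$. An \emph{ordinal model} is a sequence $(w_\alpha)_{\alpha\in\mathrm{On}}$ of valuations such that, for $\alpha>0$,
\[
w_\alpha(\Box\vphi)=1\quad\text{iff}\quad w_\gamma(\vphi)=1\text{ eventually below }\alpha.
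\]
\end{de}

\begin{lem}[Soundness]\label{lem:sound}
The theorems of $\KDI$ are true at all infinite stages of all ordinal models.
\end{lem}
\begin{proof}
Let $\alpha>0$. Clearly $\mathsf K$ and $\mathsf D$ hold at $\alpha$. For $\IND$, suppose that $\Box\vphi\ra\vphi$ holds on $[\beta,\alpha)$. If $\vphi$ is not false throughout this interval, it is true at some $\gamma$ in it. Then it is true throughout $[\gamma,\alpha)$, because $\Box\vphi$ would hold at a least counterexample. Finally, if $\vphi$ holds from stage $n$ on, then $\Box\vphi$ holds from stage $n+1$ on. So each theorem holds from some finite stage on.
\end{proof}

Throughout the paper $\kappa$ is the ordinal $\omega^\omega$. Ordinals below $\kappa$ are coded by their Cantor normal forms. For $\delta>0$ we write $\alpha\bmod\delta$ for the unique $\rho<\delta$ such that $\alpha=\delta\cdot\eta+\rho$ for some $\eta$.

A \emph{word} is a function $u$ from a nonzero ordinal $|u|$, or from $\mathrm{On}$, to an alphabet. The \emph{regular} words are those generated from single letters by concatenation $uv$ and the power $u^\omega=uuu\cdots$. They have length below $\kappa$ and are recursive, uniformly in a generating term. For $\alpha>0$, let $\Cof(u,\alpha)$ be the set of letters occurring in $u$ cofinally below $\alpha$, and put $\End(u)=\Cof(u,|u|)$.

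\begin{de}
Let $C$ be a finite alphabet and $\rhd$ a relation between nonempty subsets of $C$ and elements of $C$. A word $u$ over $C$ is a \emph{path} if $\Cof(u,\alpha)\rhd u(\alpha)$ for all $\alpha>0$ in its domain. A \emph{loop} is a regular word $u$ such that $uu$ is a path. A loop is \emph{closed} if $\ran(u)\rhd u(0)$.
\end{de}

The following facts are immediate:
\begin{equation}\label{eq:words}
\begin{aligned}
&uv\text{ is a path iff $u$ and $v$ are paths and }\End(u)\rhd v(0);\\
&u^\omega\text{ is a path iff $uu$ is a path};\\
&\End(uv)=\End(v),\qquad\End(u^\omega)=\ran(u).
\end{aligned}
\end{equation}
If $u$ is a closed loop, then $|u^\omega|=\omega^n$ for some finite $n\geq1$, and we define a word on $\mathrm{On}$ by
\[
\hat u(\alpha)=u^\omega(\alpha\bmod\omega^n).
\]
At nonzero multiples $\alpha$ of $\omega^n$ we have $\Cof(\hat u,\alpha)=\ran(u)$, so $\hat u$ is a path. Moreover $\hat u(\alpha)=\hat u(\alpha\bmod\kappa)$, and $\hat u$ is recursive on $\kappa$.

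We shall obtain loops from frames of the following kind. Write $R(x)$ for $\{y: xRy\}$. Call $x$ \emph{functional} if $R(x)$ is a singleton, and \emph{transitive} if $R(y)\subseteq R(x)$ for all $y\in R(x)$.

\begin{de}
An \emph{inductive frame} consists of a set $W$, a binary relation $R$ on $W$ and a Boolean algebra $\mathcal A$ of subsets of $W$, such that for all $x\in W$ and $U\in\mathcal A$:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $R(x)\neq\varnothing$;
\item $x$ is functional or transitive;
\item if every $y\in R(x)$ with $R(y)\subseteq U$ belongs to $U$, then $R(x)\subseteq U$ or $R(x)\cap U=\varnothing$.
\end{enumerate}
\end{de}

\begin{lem}[Unravelling]\label{lem:unravel}
Let $(W,R,\mathcal A)$ be an inductive frame. Let $c\colon W\to C$ satisfy $c^{-1}(a)\in\mathcal A$ for all $a\in C$, and $c[R(y)]\rhd c(y)$ for all $y\in W$. If $x$ is transitive, $S=c[R(x)]$ and $a\in S$, then there is a loop $u$ with $u(0)=a$ and $\ran(u)=S$.
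\end{lem}
\begin{proof}
By induction on the size of $S$. If $S=\{a\}$, pick $y\in R(x)$. Then $c(y)=a$ and $c[R(y)]=\{a\}$, so the one-letter word $a$ is a loop.

Let $S$ have at least two elements. For $b,b'\in S$, write $b\prec b'$ if there is a regular word $u$ over $S$ such that $u(0)=b$ and $ub'$ is a path. By \eqref{eq:words}, $\prec$ is transitive. Fix $b\in S$ and let
\[
P=\{b\}\cup\{b'\in S: b\prec b'\}.
\]
We claim that $P=S$. Suppose not. Consider any $y\in R(x)$ such that $S'=c[R(y)]$ is included in $P$, and pick $e\in S'$. If $y$ is functional, the two-letter word $e\,c(y)$ is a path. Otherwise $y$ is transitive. Since $S'$ is smaller than $S$, there is then a loop $u$ with $u(0)=e$ and $\ran(u)=S'$, and $u^\omega c(y)$ is a path. In both cases $e\prec c(y)$, so $c(y)\in P$.

Thus $U=c^{-1}(P)$ satisfies the hypothesis of (F3) at $x$. As $U$ meets $R(x)$, it includes $R(x)$. This contradicts $P\neq S$.

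It follows that $b\prec b'$ for any two distinct elements of $S$. List $S$ as $a_0,\dots,a_k$ with $a_0=a$. The concatenation of words witnessing $a_0\prec a_1\prec\dots\prec a_k\prec a_0$ is the required loop.
\end{proof}

Now let $\Sigma$ be a finite set of formulas closed under subformulas. A \emph{$\Sigma$-type} is the restriction of a valuation to $\Sigma$. We take the $\Sigma$-types as our alphabet, and let $S\rhd a$ mean that for all $\Box\psi\in\Sigma$,
\[
a(\Box\psi)=1\quad\text{iff}\quad b(\psi)=1\text{ for all }b\in S.
\]
An ordinal model that follows a path on the variables soon follows it on all of $\Sigma$, whatever happened before.

\begin{lem}[Path Lemma]\label{lem:path}
Let $f$ be a path of $\Sigma$-types, $(w_\alpha)$ an ordinal model and $\mu$ an ordinal. Suppose that $w_{\mu+\rho}(p)=f(\rho)(p)$ for all variables $p\in\Sigma$ and all $\rho$ in the domain of $f$. Then $w_{\mu+\rho}(\vphi)=f(\rho)(\vphi)$ for all $\vphi\in\Sigma$ and all $\rho\geq d(\vphi)$ in that domain.
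\end{lem}
\begin{proof}
By induction on $\vphi$; only $\vphi=\Box\psi$ needs comment. The induction hypothesis applies to $\psi$ on the nonempty interval $[d(\psi),\rho)$. Since the alphabet is finite, a property of letters holds eventually below $\rho$ iff it holds of every member of $\Cof(f,\rho)$. Now use $\Cof(f,\rho)\rhd f(\rho)$.
\end{proof}

\begin{prop}[Countermodels]\label{prop:counter}
Let $\Sigma$ be the set of subformulas of $\vphi$.
\begin{enumeratei}
\item If $\KDI\nvdash\vphi$, there are a regular path $f$ of $\Sigma$-types and $\rho\geq d(\vphi)$ such that $f(\rho)(\vphi)=0$.
\item If $\KDIr\nvdash\vphi$, there is a closed loop $u$ of $\Sigma$-types such that $u(0)(\vphi)=0$.
\end{enumeratei}
\end{prop}
\begin{proof}
Take the canonical frame of $\KDI$. Thus $W$ is the set of valuations making all theorems true, $xRy$ means that $x(\Box\psi)=1$ always implies $y(\psi)=1$, and $\mathcal A$ consists of the sets $\{x:x(\psi)=1\}$. As for any normal logic, $x(\Box\psi)=1$ iff $y(\psi)=1$ for all $y\in R(x)$. Hence $\mathsf D$ gives (F1) and $\IND$ gives (F3). If $x$ has two successors, it falsifies some $\Box\psi\vee\Box\neg\psi$. By Lemma \ref{lem:four} it then verifies all formulas $\Box\chi\ra\Box\Box\chi$, and so is transitive. This gives (F2). Lemma \ref{lem:unravel} therefore applies, with $c$ the restriction to $\Sigma$.

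(i) Let $x_0\in W$ falsify $\vphi$. Follow $R$ to obtain $x_0Rx_1R\cdots Rx_k$, where $k\leq d(\vphi)$, the points $x_0,\dots,x_{k-1}$ are functional, and either $k=d(\vphi)$ or $x_k$ is not functional. The word $c(x_k)\cdots c(x_0)$ is a path. If $k=d(\vphi)$ we are done. Otherwise $x_k$ is transitive, so there is a loop $u$ with range $c[R(x_k)]$. Then $u^\omega c(x_k)\cdots c(x_0)$ is as required.

(ii) There is $x\in W$ that falsifies $\vphi$ and verifies all formulas $\Box\psi\ra\psi$. So $xRx$. If $x$ is functional then $R(x)=\{x\}$, so $x$ is transitive in any case. Take a loop with first letter $c(x)$ and range $c[R(x)]$. It is closed because $c[R(x)]\rhd c(x)$.
\end{proof}

The words cannot be replaced by Kripke frames.

\begin{prop}[Kripke incompleteness]\label{prop:kripke}\hfill
\begin{enumeratei}
\item The formula $\Box p\vee\Box\neg p\vee\Box(\Box p\vee\Box\neg p)$ is valid on every Kripke frame for $\KDI$, but is not a theorem of $\KDI$.
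\item If $\KDIr$ is valid at a point of a Kripke frame, then so is $\Box p\lra p$.
\end{enumeratei}
\end{prop}
\begin{proof}
Call a nonempty set $Z$ \emph{serial} if each of its points has a successor in $Z$. If $\IND$ is valid at $x$, then (F3) holds at $x$ for every $U\subseteq W$. Taking $U=W\setminus Z$, we see that every serial $Z\subseteq R(x)$ equals $R(x)$.

(i) A Kripke frame for $\KDI$ satisfies (F1) and, by Lemma \ref{lem:four}, (F2). Suppose that $xRy$ and neither point is functional. Both are transitive, so $R(y)$ is a serial subset of $R(x)$. Hence $R(y)=R(x)$, and $yRy$. But then $\{y\}$ is serial, so $R(x)=\{y\}$, a contradiction. Thus the formula is valid. It fails at stage $\omega^2$ of an ordinal model in which $p$ is true just at the even ordinals, so by Lemma \ref{lem:sound} it is not a theorem.

(ii) Such a point $x$ is reflexive. So $\{x\}$ is serial and $R(x)=\{x\}$.
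\end{proof}

By Theorem \ref{thm:herz} and the Liar paradox, $\Box p\lra p$ is not a theorem of $\KDIr$. So $\KDIr$ is Kripke incomplete as well.

\section{A sub-classical logic for Field's conditional}\label{sec:fc}

The language $\lcond$ has a binary connective $\cond$ in place of $\Box$; it binds less tightly than $\wedge$ and $\vee$. Formulas $\vphi\cond\psi$ are called \emph{conditionals}, and $d(\vphi)$ now counts nestings of $\cond$. A \emph{valuation} for $\lcond$ is a map from formulas to $\{0,\half,1\}$ that reads $\top,\neg,\wedge,\vee$ as $1$, $1-x$, $\min$, $\max$. It \emph{satisfies} a sequent $\Gamma\Ra\Delta$, where $\Gamma,\Delta$ are finite, unless it gives value $1$ to all members of $\Gamma$ and to no member of $\Delta$. We abbreviate
\[
\vphi\pres\psi\ :=\ \vphi\cond\neg\vphi\vee\psi .
\]
The reason for this abbreviation is that
\begin{equation}\label{eq:pres}
w(\vphi)\leq w(\neg\vphi\vee\psi)\quad\text{iff}\quad w\text{ satisfies }\vphi\Ra\psi.
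\end{equation}

\subsection{Axioms and rules}

Fix a sequent calculus for Strong Kleene logic $\mathsf{K3}$, with weakening and cut, in which conditionals count as atoms. We use only its strong completeness: a sequent is derivable from a set of additional initial sequents iff it is satisfied by every valuation that satisfies them.

\begin{de}[Stage principles]
The \emph{stage principles} are the following sequents. The group \textup{(S1)} consists of the sequents $\Ra\eps$, where $\eps$ has one of the forms
\begin{gather*}
\vphi\cond\vphi,\qquad \vphi\cond\top,\qquad \neg\neg\vphi\cond\vphi,\qquad \vphi_0\wedge\vphi_1\cond\vphi_i,\qquad \vphi_i\cond\vphi_0\vee\vphi_1,\\
\vphi\wedge(\psi\vee\chi)\cond(\vphi\wedge\psi)\vee(\vphi\wedge\chi),\qquad \vphi\wedge\neg\vphi\cond\psi\vee\neg\psi,
\end{gather*}
with $i=0,1$. In the remaining ones $\eps,\eps'$ are arbitrary conditionals, and $\Leftrightarrow$ stands for a pair of sequents.
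\begin{align*}
\tag{S2}\vphi\cond\psi,\ \psi\cond\chi\ &\Ra\ \vphi\cond\chi\\
\tag{S3}\vphi\cond\psi,\ \vphi\cond\chi\ &\Ra\ \vphi\cond\psi\wedge\chi\\
\tag{S4}\vphi\cond\chi,\ \psi\cond\chi\ &\Ra\ \vphi\vee\psi\cond\chi\\
\tag{S5}\vphi\cond\neg\psi\ &\Ra\ \psi\cond\neg\vphi\\
\tag{S6}\neg(\vphi\cond\psi)\ &\Leftrightarrow\ (\top\cond\vphi\vee\neg\psi)\wedge(\neg\vphi\cond\vphi)\wedge(\psi\cond\neg\psi)\\
\tag{S7}\eps\ &\Ra\ \top\cond\eps,\ \eps',\ \neg\eps'\\
\tag{S8}\neg\eps\cond\eps\ &\Ra\ \eps,\ \eps',\ \neg\eps'\\
\tag{S9}(\top\cond\vphi)\pres\vphi\ &\Ra\ \top\cond\vphi,\ \vphi\cond\neg\vphi
\end{align*}
\end{de}

The side formulas $\eps',\neg\eps'$ restrict the force of (S7) and (S8) to limit stages. The principle (S9) is induction for conditions of the special form `$\vphi$ has value $1$'.\footnote{Classical counterparts of (S7)--(S9) occur in \cite{bjo26} as (VA9), (VA8) and (VA6).}

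\begin{de}[The logic $\FC$]
$\FC$ extends $\mathsf{K3}$ by the initial sequents
\begin{align*}
\tag{MP}&\vphi,\ \vphi\cond\psi\Ra\psi,\\
\tag{N}&\vphi\Ra\top\cond\vphi,\\
\tag{Ax}&\Ra\textstyle\bigwedge\Gamma\pres\bigvee\Delta\quad\text{for each stage principle }\Gamma\Ra\Delta,
\end{align*}
where the empty conjunction is $\top$.
\end{de}

\subsection{Semantics}

An \emph{ordinal model} for $\lcond$ is a sequence $(w_\alpha)_{\alpha\in\mathrm{On}}$ of valuations such that, for $\alpha>0$,
\begin{equation}\label{eq:cond}
w_\alpha(\vphi\cond\psi)=
\begin{cases}
1&\text{if $w_\gamma(\vphi)\leq w_\gamma(\psi)$ eventually below $\alpha$,}\\
0&\text{if $w_\gamma(\vphi)>w_\gamma(\psi)$ eventually below $\alpha$,}\\
\half&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}[Soundness]\label{lem:stage}
In an ordinal model, $w_\alpha$ satisfies the stage principles for every $\alpha>0$.
\end{lem}
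\begin{proof}
(S1)--(S5) record properties of the three-element algebra. (S6) holds because $a>b$ iff $\max(a,1-b)=1$, $a\geq\half$ and $b\leq\half$.

At successor stages $\eps'$ has a classical value, so (S7) and (S8) hold. Let $\alpha$ be a limit and let $\eps$ be $\vphi\cond\psi$. If $w_\gamma(\vphi)\leq w_\gamma(\psi)$ on $[\beta,\alpha)$, then $\eps$ has value $1$ on $[\beta+1,\alpha)$. This gives (S7). If $\eps$ never has value $0$ on $[\beta,\alpha)$, then for each $\gamma$ in this interval its value at $\gamma+1$ shows that $w_\gamma(\vphi)\leq w_\gamma(\psi)$. This gives (S8).

By \eqref{eq:pres}, the premiss of (S9) says that, eventually below $\alpha$, $\vphi$ has value $1$ whenever $\top\cond\vphi$ does. As in Lemma \ref{lem:sound}, the value of $\vphi$ is then eventually $1$ or eventually at most $\half$.
\end{proof}

Define $\Sigma$-types as before. Now $S\rhd a$ means that, for every conditional $\vphi\cond\psi$ in $\Sigma$,
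\begin{equation}\label{eq:rhd}
\begin{aligned}
a(\vphi\cond\psi)=1&\quad\text{iff}\quad b(\vphi)\leq b(\psi)\text{ for all }b\in S,\\
a(\vphi\cond\psi)=0&\quad\text{iff}\quad b(\vphi)>b(\psi)\text{ for all }b\in S.
\end{aligned}
\end{equation}
The Path Lemma holds for $\lcond$, with the same proof.

For a valuation $x$, let $R(x)$ be the set of all valuations $y$ such that $x(\vphi\cond\psi)=1$ always implies $y(\vphi)\leq y(\psi)$.

\begin{lem}[Existence]\label{lem:exist}
If $x$ satisfies \textup{(S1)--(S6)}, then \eqref{eq:rhd} holds for all conditionals with $a=x$ and $S=R(x)$. Moreover $R(x)\neq\varnothing$.
\end{lem}
\begin{proof}
Write $\vphi\leq_x\psi$ for $x(\vphi\cond\psi)=1$. By (S1)--(S4) this is a preorder whose quotient is a distributive lattice with top $\top$. By (S5) and reflexivity, $\psi\leq_x\neg\neg\psi$. Together with (S1), (S2) and (S5), this makes $\neg$ an order-reversing involution. Since also $\vphi\wedge\neg\vphi\leq_x\psi\vee\neg\psi$, the quotient is a Kleene algebra.

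By Kalman's theorem \cite{kal58}, every Kleene algebra embeds in a power of the three-element one. So if $\vphi\nleq_x\psi$, there is $y\in R(x)$ with $y(\vphi)>y(\psi)$. This proves the first equivalence in \eqref{eq:rhd}. The second follows from the first by (S6). If $R(x)$ were empty, every conditional would have both value $1$ and value $0$ under $x$.
\end{proof}

\begin{lem}[Canonical frame]\label{lem:canon}
Let $v$ satisfy \textup{(MP), (N)} and \textup{(Ax)}. Put $W=R(v)$, and let $\mathcal A$ be the Boolean algebra generated by the sets $\{y\in W:y(\vphi)=1\}$. Then $v\in W$, $R(x)\subseteq W$ for all $x\in W$, and $(W,R,\mathcal A)$ is an inductive frame.
\end{lem}
\begin{proof}
By (Ax) and (MP), $v$ satisfies the stage principles. By (Ax) and \eqref{eq:pres}, so does every member of $W$. Thus Lemma \ref{lem:exist} applies to all these valuations, and we use it freely. In particular (F1) holds.

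Suppose $v(\vphi\cond\psi)=1$. Then also $v(\neg\psi\cond\neg\vphi)=1$, and two uses of (MP) give $v(\vphi)\leq v(\psi)$. So $v\in W$. Moreover, $v(\top\cond(\vphi\cond\psi))=1$ by (N), so $x(\vphi\cond\psi)=1$ for all $x\in W$. Hence $R(x)\subseteq W$.

Let $x\in W$. Suppose first that $x$ gives every conditional a classical value. Considering $\top\cond\vphi$, we see that all members of $R(x)$ give value $1$ to the same formulas, and so coincide. Then $x$ is functional and (F3) is trivial.

Suppose instead that $x(\eps')=\half$ for some conditional $\eps'$. By (S7), every conditional with value $1$ at $x$ has value $1$ throughout $R(x)$. So $x$ is transitive. It remains to prove (F3) at $x$.

Put $\Sol(\vphi\cond\psi)=\{y\in W:y(\vphi)\leq y(\psi)\}$. By conjunctive normal form and \eqref{eq:pres}, each member of $\mathcal A$ is a finite intersection of such sets. Given $U\in\mathcal A$, choose conditionals $\eps_i$ and $\delta_j$ with
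\[
U=\bigcap_{i\leq m}\Sol(\eps_i),\qquad W\setminus U=\bigcap_{j\leq n}\Sol(\delta_j),
\]
and let $\chi$ be $\bigwedge_{i\leq m}\eps_i$. For $y\in W$ we have $y(\chi)=1$ iff $R(y)\subseteq U$. The hypothesis of (F3) therefore reads
\begin{equation}\label{eq:hyp}
\text{if $y\in R(x)$ and $y(\chi)=1$, then $y\in U$.}
\end{equation}
Assume \eqref{eq:hyp}. Let $y\in R(x)$ and $y(\top\cond\chi)=1$. Every $z\in R(y)$ lies in $R(x)$ and gives $\chi$ value $1$. So $R(y)\subseteq U$, that is, $y(\chi)=1$. This shows that $x((\top\cond\chi)\pres\chi)=1$, and (S9) leaves two cases.

If $x(\top\cond\chi)=1$, then $R(x)\subseteq U$ by \eqref{eq:hyp}.

If $x(\chi\cond\neg\chi)=1$, then no $y\in R(x)$ gives $\chi$ value $1$. So each such $y$ has a successor outside $U$, and therefore $y(\delta_j)\neq0$ for all $j$. Thus $x(\neg\delta_j\cond\delta_j)=1$. By (S8), $x(\delta_j)=1$ for all $j$. This says that $R(x)\cap U=\varnothing$.
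\end{proof}

\begin{prop}[Countermodels]\label{prop:fccounter}
Suppose $\FC\nvdash\Gamma\Ra\Delta$, and let $\Sigma$ be the set of subformulas of $\Gamma\cup\Delta$. There is a closed loop $u$ of $\Sigma$-types such that
\begin{enumeratei}
\item $u(0)$ does not satisfy $\Gamma\Ra\Delta$;
\item if $\vphi\in\Sigma$ has a classical value at $u(0)$, it has that value at every letter of $u$.
\end{enumeratei}
\end{prop}
\begin{proof}
Take $v$ satisfying (MP), (N) and (Ax), but not $\Gamma\Ra\Delta$. In the frame of Lemma \ref{lem:canon}, $v$ is reflexive and transitive. Let $c$ be the restriction to $\Sigma$. By Lemmas \ref{lem:exist} and \ref{lem:unravel} there is a loop with first letter $c(v)$ and range $c[R(v)]$, and it is closed. Clause (ii) follows by applying (N) to $\vphi$ or to $\neg\vphi$.
\end{proof}

\section{Stable and ultimate truth}\label{sec:truth}

Let $\lt$ be the language of arithmetic with a truth predicate $\T$. We take $\neg,\wedge,\vee,\forall,\exists$ as primitive, write $\top$ for $0=0$, and identify sentences with their codes.

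\subsection{Revision sequences}

A \emph{revision sequence} is a sequence $(H_\alpha)_{\alpha\in\mathrm{On}}$ of sets of sentences with two properties. First, $H_{\alpha+1}$ is the set of sentences true in $(\nat,H_\alpha)$. Second, at a limit $\lambda$, $H_\lambda$ contains every sentence that is eventually in $H_\gamma$ below $\lambda$, and none that is eventually out. We write $|A|_\alpha$ for the truth value of $A$ in $(\nat,H_\alpha)$. By induction on stages, a sentence is eventually in below a limit iff it is eventually true, and eventually out iff it is eventually false.

The limit rules differ over the remaining sentences. Belnap \cite{bel82} allows any choice. In a \emph{Gupta sequence} they are put into $H_\lambda$ iff they are in $H_0$ \cite{gup82}. In a \emph{Herzberger sequence} they are all left out \cite{her82}, so that for $\alpha>0$,
\begin{equation}\label{eq:herz}
|\T\gn A|_\alpha=1\quad\text{iff}\quad|A|_\gamma=1\text{ eventually below }\alpha.
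\end{equation}
The initial hypothesis $H_0$ is arbitrary. A sentence is \emph{stably true} if it is true at all sufficiently large stages, and $H_\infty$ is the set of stable truths. The next fact is well known.

\begin{lem}\label{lem:refl}
In a Herzberger sequence, $H_\delta=H_\infty$ for arbitrarily large multiples $\delta$ of $\kappa$.
\end{lem}
\begin{proof}
Choose multiples $\delta_0<\delta_1<\cdots$ of $\kappa$, as large as desired, such that all stable truths are true from $\delta_0$ on and every other sentence is false somewhere in each interval $[\delta_n,\delta_{n+1})$. Take their supremum.
\end{proof}

\subsection{Field's construction}

Add $\cond$ to $\lt$. Field \cite{fie03}, \cite[Ch.~16]{fie08} assigns values $|A|_\alpha\in\{0,\half,1\}$ to the sentences of this language by recursion on $\alpha$. Conditionals have value $\half$ at stage $0$, and are evaluated by clause \eqref{eq:cond} at later stages. These values are extended to all sentences by taking the least Strong Kleene fixed point over $\nat$. In particular, arithmetical sentences have their classical values, the quantifiers are read as minimum and maximum, and $|\T\gn A|_\alpha=|A|_\alpha$. A Liar sentence $\Lambda$ therefore has value $\half$ at every stage.

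The \emph{ultimate value} $\|A\|$ is $1$, respectively $0$, if $A$ has that value at all sufficiently large stages. Otherwise it is $\half$. We use Field's \emph{Fundamental Theorem}, proved in the works just cited: there is an ordinal $\delta$ such that $|A|_\delta=\|A\|$ for all sentences $A$.

\subsection{Clocks}

It is known that revision sequences can count ordinals and simulate transfinite computations \cite{low01,wel08}. We need a counter that synchronizes itself and whose value is under control at every limit stage. One construction serves for both Herzberger sequences and Field's sequence.

In a Herzberger sequence let $\Yes(x)$ be $\T x$, and let $\No(x)$ say that the negation of $x$ is true. In Field's sequence let $\Yes(x)$ be $\top\cond\T x$, and let $\No(x)$ be $\neg\Yes(x)$. In both cases, for $\alpha>0$,
\begin{equation}\label{eq:yn}
\begin{aligned}
|\Yes\gn A|_\alpha=1&\quad\text{iff}\quad|A|_\gamma=1\text{ eventually below }\alpha,\\
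|\No\gn A|_\alpha=1&\quad\text{iff}\quad|A|_\gamma\neq1\text{ eventually below }\alpha,
\end{aligned}
\end{equation}
and when one of these two sentences has value $1$, the other has value $0$.

\begin{lem}[Clock Lemma]\label{lem:clock}
For each recursive $X\subseteq\kappa$ there is a sentence $B_X$ with the following property. Let $\alpha\geq\kappa$ and $\rho=\alpha\bmod\kappa$. If $\rho=0$, then $|B_X|_\alpha\neq1$. If $\rho>0$, then $|B_X|_\alpha$ is $1$ for $\rho\in X$ and $0$ for $\rho\notin X$. For Herzberger sequences, $B_X$ does not depend on $H_0$.
\end{lem}
\begin{proof}
Let $\xi,\eta$ range over codes of ordinals below $\kappa$. Restricted quantifiers are expressed by $\neg,\wedge,\vee$. Diagonalization gives a formula $\theta(x)$, beginning with $\exists$, whose instances $\theta_\xi$ have at every stage the same value as
\begin{equation}\label{eq:theta}
\xi=0\ \vee\ \big(\forall\eta<\xi\ \Yes\gn{\theta_\eta}\ \wedge\ \exists\eta\ \No\gn{\theta_\eta}\big).
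\end{equation}
Say that a sentence \emph{holds} if it has value $1$. Call $\mu>0$ a \emph{reset} if no sentence $\No\gn{\theta_\eta}$ holds at $\mu$. If $\mu$ is a reset, then for all $\rho<\kappa$,
\begin{equation}\label{eq:count}
\theta_\xi\text{ holds at }\mu+\rho\quad\text{iff}\quad\xi\leq\rho.
\end{equation}
For $\rho=0$ this is immediate from \eqref{eq:theta}. For $\rho>0$, the induction hypothesis and \eqref{eq:yn} show that at $\mu+\rho$,
\begin{equation}\label{eq:read}
\Yes\gn{\theta_\eta}\text{ holds iff }\eta<\rho,\qquad\No\gn{\theta_\eta}\text{ holds iff }\eta\geq\rho.
\end{equation}
Now \eqref{eq:count} follows from \eqref{eq:theta}.

By \eqref{eq:count} and \eqref{eq:read}, the next reset after $\mu$ is $\mu+\kappa$. A limit of resets is a reset, since each $\theta_\eta$ holds cofinally below it.

There is a reset $\mu\leq\kappa$. For otherwise an induction on $\xi$ shows that $\theta_\xi$ holds throughout $[\xi,\kappa]$, which makes $\kappa$ a reset after all. Since $\mu+\kappa=\kappa$ for $\mu<\kappa$, it follows that $\kappa$ is a reset. Hence so is every nonzero multiple of $\kappa$.

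Let $B_X$ be
\[
\exists\xi\in X\,\big(\forall\eta<\xi\ \Yes\gn{\theta_\eta}\ \wedge\ \No\gn{\theta_\xi}\big).
\]
It does not hold at a reset. At $\mu+\rho$, where $\mu$ is a reset and $0<\rho<\kappa$, \eqref{eq:read} shows that the formula in parentheses has value $1$ for $\xi=\rho$ and value $0$ for all other $\xi$.
\end{proof}

Say that $A$ \emph{follows} a function $f$ on $\kappa$ if $|A|_\alpha=f(\alpha\bmod\kappa)$ for all $\alpha\geq\kappa$.

\begin{cor}\label{cor:follow}\hfill
\begin{enumeratei}
\item For every recursive $f\colon\kappa\to\{0,1\}$ there is a sentence that follows $f$ in all Herzberger sequences.
\item Let $f\colon\kappa\to\{0,\half,1\}$ be recursive, and suppose that $f$ is constant or $f(0)=\half$. Then some sentence follows $f$ in Field's sequence.
\end{enumeratei}
\end{cor}
\begin{proof}
Let $X=f^{-1}(1)$ and $Z=f^{-1}(0)$. For (i), take $B_X$ if $f(0)=0$, and $\neg B_Z$ if $f(0)=1$. For (ii), take $B_X\vee(\Lambda\wedge\neg B_Z)$ if $f(0)=\half$. At a reset $B_X$ and $B_Z$ have value at most $\half$, so this sentence has value $\half$. If $f(0)\neq\half$, take $\top$ or $\neg\top$.
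\end{proof}

\section{Truth-theoretic completeness}\label{sec:main}

Following \cite{ns21}, a \emph{realization} $\star$ maps variables to sentences of the relevant language of truth. The \emph{truth-interpretation} $\tri\star$ extends $\star$, commutes with $\top,\neg,\wedge,\vee,\cond$, and satisfies $\tri\star(\Box\vphi)=\T\gn{\tri\star(\vphi)}$. In a Herzberger sequence and in Field's sequence, each realization \emph{induces} an ordinal model, given by $w_\alpha(\vphi)=|\tri\star(\vphi)|_\alpha$.

\subsection{The modal logics of Herzberger sequences}

\begin{theo}\label{thm:herz}
For every Herzberger sequence and every $\vphi\in\lbox$:
\begin{enumeratei}
\item $\KDI\vdash\vphi$ iff $\tri\star(\vphi)$ is stably true for all realizations $\star$;
\item $\KDIr\vdash\vphi$ iff $(\nat,H_\infty)\vDash\tri\star(\vphi)$ for all realizations $\star$.
\end{enumeratei}
In \textup{(i)} a single realization suffices, independent of $\vphi$ and of the sequence.
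\end{theo}

The single realization runs through all countermodels in each cycle of the clock. List effectively the regular words $u_0,u_1,\dots$ whose letters are finite sets of variables, and let $h=u_0u_1u_2\cdots$. The lengths of the $u_i$ are below $\kappa$ and unbounded in it, so $h$ is a recursive word of length $\kappa$.

\begin{lem}[Main Lemma]\label{lem:main}
Suppose that in an ordinal model, for all variables $p$ and all $\alpha\geq\kappa$, we have $w_\alpha(p)=1$ iff $p\in h(\alpha\bmod\kappa)$. Then every non-theorem of $\KDI$ is false at arbitrarily large stages.
\end{lem}
\begin{proof}
Given a non-theorem $\vphi$, take $f$ and $\rho$ from Proposition \ref{prop:counter}(i). Replace each letter of $f$ by the set of variables it makes true. The result is one of the words $u_i$, and begins at some position $\sigma$ of $h$. By the Path Lemma, $\vphi$ is false at $\kappa\cdot\eta+\sigma+\rho$ for every $\eta\geq1$.
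\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:herz}]
(i) Soundness is Lemma \ref{lem:sound}, applied to the induced models. For completeness, Corollary \ref{cor:follow}(i) gives sentences $p^\bullet$ that are true at $\alpha\geq\kappa$ iff $p\in h(\alpha\bmod\kappa)$. By the Main Lemma, $\tri\bullet(\vphi)$ is not stably true if $\KDI\nvdash\vphi$.

(ii) By Lemma \ref{lem:refl}, every stable truth is true in $(\nat,H_\infty)$. So this model satisfies the interpretations of all theorems of $\KDI$, and all sentences $\T\gn A\ra A$. Soundness follows.

Suppose $\KDIr\nvdash\vphi$, and take a closed loop $u$ from Proposition \ref{prop:counter}(ii). For each variable $p$ of $\vphi$, let $p^\star$ follow the function $\rho\mapsto\hat u(\rho)(p)$ on $\kappa$. Since $\hat u$ has period $\kappa$, the Path Lemma applies with $f=\hat u$ and $\mu=\kappa$. At every multiple $\delta>\kappa$ of $\kappa$ it gives
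\[
|\tri\star(\vphi)|_\delta=u(0)(\vphi)=0.
\]
By Lemma \ref{lem:refl} we can choose $\delta$ so that $H_\delta=H_\infty$.
\end{proof}

The theorem also settles the matter for axiomatic theories. Let $S_0$ be Peano arithmetic in $\lt$, together with all truth-interpretations of $\mathsf K$, $\mathsf D$ and $\IND$, closed under the rule from $A$ to $\T\gn A$. Its theorems are stably true, and they include the interpretations of all theorems of $\KDI$.

\begin{cor}
$\KDI$ is the modal logic of $S_0$, and of every extension of $S_0$ whose theorems are all stably true in some one Herzberger sequence.
\end{cor}

\subsection{The logic of Field's theory}

Call $\Gamma\Ra\Delta$ \emph{Field-valid} if, for every realization $\star$, whenever all members of $\tri\star[\Gamma]$ have ultimate value $1$, so does some member of $\tri\star[\Delta]$.\footnote{One may also let the ground model vary, keeping its arithmetic standard. The logic is the same: the soundness proof applies to each such model, and completeness needs only $\nat$.}

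\begin{theo}\label{thm:field}
A sequent of $\lcond$ is derivable in $\FC$ iff it is Field-valid.
\end{theo}
\begin{proof}
For soundness, fix $\star$ and let $v(\vphi)=\|\tri\star(\vphi)\|$. By the Fundamental Theorem, $v$ is a valuation. If $A$ and $A\cond B$ have value $1$ from $\beta$ on, then for $\gamma\geq\beta$ the value of the conditional at $\gamma+1$ shows that $|B|_\gamma=1$. So $v$ satisfies (MP). It satisfies (N) by \eqref{eq:cond}. By Lemma \ref{lem:stage} and \eqref{eq:pres}, the interpretations of the formulas in (Ax) have value $1$ from stage $2$ on. Hence $v$ satisfies every derivable sequent.

For completeness, suppose $\FC\nvdash\Gamma\Ra\Delta$, and take $\Sigma$ and $u$ from Proposition \ref{prop:fccounter}. By clause (ii) of that proposition, for each variable $p\in\Sigma$ the function $\rho\mapsto\hat u(\rho)(p)$ on $\kappa$ is constant or has value $\half$ at $0$. By Corollary \ref{cor:follow}(ii), some sentence $p^\star$ follows it. The Path Lemma gives
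\[
|\tri\star(\vphi)|_{\kappa+\rho}=\hat u(\rho)(\vphi)\qquad\text{for all $\vphi\in\Sigma$ and $\rho\geq\omega$.}
\]
Every letter of $u$ occurs at arbitrarily large positions of $\hat u$. So $\|\tri\star(\vphi)\|=1$ iff all letters of $u$ give $\vphi$ value $1$. By clause (ii) again, this holds iff $u(0)(\vphi)=1$. By clause (i), the sequent is not Field-valid.
\end{proof}

\begin{cor}
$\KDI$, $\KDIr$ and Field-validity are decidable.
\end{cor}
\begin{proof}
Derivability in each of the three calculi is recursively enumerable. Non-derivability implies the existence of a regular word as in Proposition \ref{prop:counter} or \ref{prop:fccounter}. Conversely, the proofs above turn any such word into a refuting realization, so by soundness its existence implies non-derivability. By \eqref{eq:words}, the required properties of a word can be checked by recursion on a generating term. So non-derivability is recursively enumerable too.
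\end{proof}

\subsection{The limit rules of Gupta and Belnap}

For a set $G$ of formulas, define a translation $\vphi\mapsto\vphi^G$ that fixes variables and commutes with the Boolean connectives, and where $(\Box\psi)^G$ is $\Diamond\psi^G$ if $\psi\in G$ and $\Box\psi^G$ otherwise. Let $\mathsf{NR}$ be classical propositional logic in $\lbox$ with the rules from $\vphi$ to $\Box\vphi$ and from $\neg\vphi$ to $\neg\Box\vphi$.\footnote{Kurahashi \cite{kur24} studies $\mathsf{NR}$ as the logic of all Rosser provability predicates.}

\begin{prop}\hfill
\begin{enumeratei}
\item All truth-interpretations of $\vphi$ are stably true in all Gupta sequences iff $\KDI\vdash\vphi^G$ for every set $G$ of subformulas of $\vphi$.
\item All truth-interpretations of $\vphi$ are stably true in all revision sequences iff $\mathsf{NR}\vdash\vphi$.
\end{enumeratei}
\end{prop}
\begin{proof}
(i) In a Gupta sequence, \eqref{eq:herz} holds for $A\notin H_0$. For $A\in H_0$ it holds with `cofinally' in place of `eventually'. Given $\star$, let $G$ be the set of subformulas $\psi$ of $\vphi$ with $\tri\star(\psi)\in H_0$. Take an ordinal model with $w_\alpha(p)=|p^\star|_\alpha$. By induction on subformulas,
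\[
|\tri\star(\psi)|_\alpha=w_\alpha(\psi^G)\qquad\text{for }\alpha\geq d(\psi).
\]
With Lemma \ref{lem:sound}, this gives the direction from right to left.

Conversely, suppose $\KDI\nvdash\vphi^G$. Let $p_i^\star$ be $\forall x(\bar\imath=\bar\imath\wedge p_i^\bullet)$. Then $\tri\star$ is injective, and none of its values is $\theta_\xi$ or $\neg\theta_\xi$. Consider the Gupta sequence with $H_0=\tri\star[G]$. The Clock Lemma holds in it, since the proof uses \eqref{eq:yn} only for the sentences $\theta_\xi$. So the Main Lemma applies to the model $(w_\alpha)$, and $\tri\star(\vphi)$ is not stably true.

(ii) Both rules preserve stable truth. For the converse, take distinct Liar sentences $\Lambda_i$ beginning with a quantifier, and let $p_i^\star$ be $\T\gn{\Lambda_i}$. Then $\tri\star$ is injective and no $\Lambda_i$ is among its values. We show by induction on $d(\vphi)$ that, if $\mathsf{NR}\nvdash\vphi$, every initial segment of a revision sequence has a proper extension at whose last stage $\tri\star(\vphi)$ is false.

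Take a valuation $v$ that verifies $\mathsf{NR}$ and falsifies $\vphi$, and consider the subformulas $\Box\psi$ of $\vphi$. If $v(\Box\psi)=0$, then $\psi$ is a non-theorem. If $v(\Box\psi)=1$, then $\neg\psi$ is a non-theorem. By the induction hypothesis we can make $\omega$ successive proper extensions, so that each $\tri\star(\psi)$ takes the value $v(\Box\psi)$ cofinally below the resulting limit. Each $\Lambda_i$ takes both values cofinally below it. At the limit we may therefore include $\tri\star(\psi)$ iff $v(\Box\psi)=1$ and, for $p_i$ occurring in $\vphi$, include $\Lambda_i$ iff $v(p_i)=1$. We treat all other sentences by Herzberger's rule. Then $\tri\star(\vphi)$ is false at this stage.

The valuations can be fixed in advance, so the extension can be repeated through all the ordinals. In the resulting sequence $\tri\star(\vphi)$ is not stably true.
\end{proof}

\subsection{Quantifiers}

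Add quantifiers, identity and predicate letters to $\lbox$. A realization now assigns formulas of $\lt$ to predicate letters, and free variables under $\Box$ are handled by substituting numerals. Here stable truth resembles provability, whose quantified logics are not axiomatizable by theorems of Artemov and Vardanyan \cite[Ch.~17]{boo93}. The proof uses revision to single out the standard numbers, as in Kremer's work on circular definitions \cite{kre93}.

\begin{prop}
Fix a Herzberger sequence. The set of quantified modal sentences all of whose interpretations are stably true is not arithmetical. The same holds with truth in $(\nat,H_\infty)$ in place of stable truth.
\end{prop}
\begin{proof}
Express arithmetic by predicate letters for order, addition and multiplication. Let $G$ be a further unary letter and $q$ a propositional one. Let $\pi$ be the conjunction of:
\begin{enumerate}[label=(\alph*)]
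\item $\Diamond q\wedge\Diamond\neg q$;
\item $\Box\forall\vec x\,(P\vec x\lra\Box P\vec x)$ for the three arithmetical letters $P$;
\item $\Box\mathsf{PA}^-$, where $\mathsf{PA}^-$ axiomatizes the nonnegative parts of discretely ordered rings;
\item $\Box\forall x\big(Gx\lra x=0\vee(\forall y<x\,\Box Gy\wedge\exists y\,\Box\neg Gy)\big)$;
\item $\Diamond\neg\exists y\,\Box\neg Gy$.
\end{enumerate}
Suppose that some interpretation of $\pi$ is true at $\alpha>0$. By (a), $\alpha$ is a limit. By (b) and (c), the arithmetical letters define a fixed model $\mathcal M$ of $\mathsf{PA}^-$ on a final segment of $\alpha$. We may assume that the recursion in (d) holds on this segment. By (e), stages at which $\exists y\,\Box\neg Gy$ fails are cofinal in it. Let $\mu$ be one of them.

At $\mu+n$, $G$ defines the first $n+1$ elements of $\mathcal M$. If $\mathcal M$ were nonstandard, then by induction $G$ would define its standard part at all stages in $[\mu+\omega,\alpha)$, since there is no least nonstandard element. So $\exists y\,\Box\neg Gy$ would hold throughout $(\mu,\alpha)$, contrary to (e). Hence $\mathcal M$ is standard. It follows that for each true arithmetical sentence $\sigma$, all interpretations of $\pi\ra\Box\sigma$ are true at all positive stages.

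Now interpret the arithmetical letters in the standard way, $q$ by a Liar sentence, and $G$ by the formula $\theta$ of the Clock Lemma with $\omega$ in place of $\kappa$. The same proof shows that all limit ordinals are resets. So $\pi$ is true at all nonzero multiples of $\kappa$, and for false $\sigma$ the sentence $\pi\ra\Box\sigma$ fails at all of them. By Lemma \ref{lem:refl}, the map $\sigma\mapsto(\pi\ra\Box\sigma)$ reduces true arithmetic to both sets.
\end{proof}

\section{Conclusion}

Over $\mathsf{KD}$, one induction axiom accounts for all propositional laws of stable truth under Herzberger's rule, as L\"ob's axiom does for provability over $\mathsf K$. In both cases the passage to the laws true in the intended model consists in adding reflection. A three-valued form of the same induction principle is the core of a finite axiomatization of Field's propositional logic. So, although Field's set of truths is highly complex, it is decidable which propositional patterns of inference his theory licenses.

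The Unravelling Lemma makes no reference to a particular language or set of truth values. It is natural to ask whether it also yields axiomatizations for other conditionals defined by transfinite revision. We have also not determined the logics of the models $(\nat,H_\infty)$ under the limit rules of Gupta and Belnap, where Lemma \ref{lem:refl} is not available.

\begin{thebibliography}{HLLW12}

\bibitem[AK89]{ak89} N.~Asher and H.~Kamp. Self-reference, attitudes and paradox. In G.~Chierchia, B.~Partee and R.~Turner, editors, \emph{Properties, Types and Meaning I}. Kluwer, 1989.

\bibitem[Bel82]{bel82} N.~Belnap. Gupta's rule of revision theory of truth. \emph{Journal of Philosophical Logic}, 11:103--116, 1982.

\bibitem[Bj{\o}26]{bjo26} F.~A. Bj{\o}rdal. Visibility theory. arXiv:2606.04026, 2026.

\bibitem[Boo93]{boo93} G.~Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.

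\bibitem[B\"uc65]{buc65} J.~R. B\"uchi. Decision methods in the theory of ordinals. \emph{Bulletin of the American Mathematical Society}, 71:767--770, 1965.

\bibitem[Can96]{can96} A.~Cantini. \emph{Logical Frameworks for Truth and Abstraction}. North-Holland, 1996.

\bibitem[CZ19]{cz19} M.~Czarnecki and K.~Zdanowski. A modal logic of a truth definition for finite models. \emph{Fundamenta Informaticae}, 164, 2019.

\bibitem[Fie03]{fie03} H.~Field. A revenge-immune solution to the semantic paradoxes. \emph{Journal of Philosophical Logic}, 32:139--177, 2003.

\bibitem[Fie08]{fie08} H.~Field. \emph{Saving Truth from Paradox}. Oxford University Press, 2008.

\bibitem[GB93]{gb93} A.~Gupta and N.~Belnap. \emph{The Revision Theory of Truth}. MIT Press, 1993.

\bibitem[Gup82]{gup82} A.~Gupta. Truth and paradox. \emph{Journal of Philosophical Logic}, 11:1--60, 1982.

\bibitem[Her82]{her82} H.~Herzberger. Notes on naive semantics. \emph{Journal of Philosophical Logic}, 11:61--102, 1982.

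\bibitem[HLLW12]{hllw12} L.~Horsten, G.~E. Leigh, H.~Leitgeb and P.~Welch. Revision revisited. \emph{Review of Symbolic Logic}, 5:642--664, 2012.

\bibitem[Kal58]{kal58} J.~A. Kalman. Lattices with involution. \emph{Transactions of the American Mathematical Society}, 87:485--491, 1958.

\bibitem[Kre93]{kre93} P.~Kremer. The Gupta--Belnap systems $S^{\#}$ and $S^*$ are not axiomatisable. \emph{Notre Dame Journal of Formal Logic}, 34:583--596, 1993.

\bibitem[Kri75]{kri75} S.~Kripke. Outline of a theory of truth. \emph{Journal of Philosophy}, 72:690--716, 1975.

\bibitem[Kur24]{kur24} T.~Kurahashi. The provability logic of all provability predicates. \emph{Journal of Logic and Computation}, 34, 2024.

\bibitem[L\"ob55]{lob55} M.~H. L\"ob. Solution of a problem of Leon Henkin. \emph{Journal of Symbolic Logic}, 20:115--118, 1955.

\bibitem[L\"ow01]{low01} B.~L\"owe. Revision sequences and computers with an infinite amount of time. \emph{Journal of Logic and Computation}, 11:25--40, 2001.

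\bibitem[McG10]{mcg10} V.~McGee. Field's logic of truth. \emph{Philosophical Studies}, 147:421--432, 2010.

\bibitem[NS21]{ns21} C.~Nicolai and J.~Stern. The modal logics of Kripke--Feferman truth. \emph{Journal of Symbolic Logic}, 86:362--396, 2021.

\bibitem[Sol76]{sol76} R.~Solovay. Provability interpretations of modal logic. \emph{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem[Sta15]{sta15} S.~Standefer. Solovay-type theorems for circular definitions. \emph{Review of Symbolic Logic}, 8:467--487, 2015.

\bibitem[Tur90]{tur90} R.~Turner. Logics of truth. \emph{Notre Dame Journal of Formal Logic}, 31:308--329, 1990.

\bibitem[Wel08]{wel08} P.~D. Welch. Ultimate truth vis-\`a-vis stable truth. \emph{Review of Symbolic Logic}, 1:126--142, 2008.

\end{thebibliography}
\end{document}
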